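\documentclass[12pt]{article}
\title{A short proof of henselianity for NIP $\mathbb{F}_p$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
  Johnson proved that a commutative NIP $\Ff_p$-algebra is a finite
  product of Henselian local rings.  We give a short proof from the
  definition of NIP.  A single division of polynomials shows that an
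  $\Ff_p$-algebra either is an exchange ring or has the independence
  property, and the theorem follows by standard arguments with
  idempotents.  The same method recovers Johnson's companion theorems
  on chains of primes and on the Artin-Schreier map.
\end{abstract}

\section{Introduction}

The henselianity conjecture predicts that NIP valuation rings are
Henselian.  A stronger conjecture \cite{noetherian} predicts that all
commutative NIP rings are finite products of Henselian local rings.
Johnson has proved both in characteristic $p$: the first in
\cite[Theorem~2.8]{dp1a}, and the second in \cite[Theorem~3.21]{fp}.

The proof in \cite{fp} has several stages.  The Baldwin-Saxl condition
and a system of additive polynomials are used to extend the
Artin-Schreier theorem of Kaplan, Scanlon, and Wagner \cite{KSW} to
local domains.  Together with the theory of $G^{00}$, this excludes
domains with exactly two maximal ideals and infinite residue fields.
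A saturation argument deals with finite residue fields.  The general
case is then assembled from the prime spectrum, which is known to have
finite width.  Shelah's theorem on externally definable sets is needed
to keep the various localizations and quotients NIP.  The later
treatment in \cite[Section~3]{noetherian} axiomatizes this argument,
and we know of no other proof for general $\Ff_p$-algebras.

The proof given here needs none of these stages.  Write $\wp(z) = z^p
- z$.  For an element $t$ of an $\Ff_p$-algebra $R$, consider the
relation
\begin{equation} \label{relation}
  xy \in \wp\bigl(t(1-t)R\bigr).
\end{equation}
We write down polynomials in $t$ that witness the independence
property for (\ref{relation}), unless $R$ has an idempotent that is
$0$ modulo $t$ and $1$ modulo $1-t$.  So a NIP $\Ff_p$-algebra has all
of these idempotents, and they suffice both to decompose the ring and
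to lift simple roots.

The choice of (\ref{relation}) owes much to earlier work.  Applying
NIP to scalar multiples of the image of $\wp$ is the idea of
\cite{KSW}, and Boissonneau \cite{Boissonneau} isolated the
corresponding formula for fields.  Comparing the residues of one
Artin-Schreier root at two maximal ideals is Johnson's idea
(\cite[Lemma~2.6]{dp1a}, \cite[Lemma~3.9]{fp}).  For valued fields,
Chernikov and Hempel \cite{CH} replaced $G^{00}$ by a chain condition
and an analysis of valuations, using an explicit isomorphism of
algebraic groups computed by Bays.  Also for valued fields, Soto
Moreno \cite{Soto} showed that NIP for existential formulas is enough.
What is new here is the construction of the witnesses as remainders
(Lemma~\ref{division}).  It inverts nothing, so it works in every
$\Ff_p$-algebra, whatever its zero divisors and residue fields.  This
is what lets us work with idempotents in place of prime ideals.

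\subsection{Main results}
Throughout, ``ring'' means commutative ring with $1$.
Section~\ref{general} contains three standard lemmas on idempotents.
In Section~\ref{charp} we prove the following for a NIP
$\Ff_p$-algebra $R$:
\begin{itemize}
\item $R$ decomposes as a product of finitely many Henselian local
  rings.  If $R$ is a domain, it is itself local and Henselian
  (Theorem~\ref{main}).
\item If $R$ is a domain, any two of its prime ideals are comparable
  (Theorem~\ref{chain}).
\item If $R$ is local with infinite residue field, then $\wp(R) = R$
  (Theorem~\ref{ksw}).
\end{itemize}
The first item is the main theorem of \cite{fp}.  Its proof ends in
Section~\ref{hens} and does not use the other two, which recover
\cite[Theorems~3.15 and~3.4]{fp}.  The results of \cite{fp} on
external definability are neither used nor reproved.

\section{Idempotents in general rings} \label{general}
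\subsection{Finite decomposition}
Let $[n] = \{0,\ldots,n-1\}$.  A binary relation $E$ has the
\emph{independence property} (IP) if for each $n \ge 1$ there are
$a_i$ for $i \in [n]$ and $b_S$ for $S \subseteq [n]$ such that
\[
  E(a_i,b_S) \iff i \in S.
\]
A structure is \emph{NIP} if no definable relation between tuples has
IP; see \cite{Simon}.  Parameters are always allowed.  It is immediate
that a structure interpretable in a NIP structure is NIP, and we need
no other model theory.

\begin{lemma} \label{finite}
  A NIP ring $R$ is a finite product of non-zero NIP rings whose only
  idempotents are $0$ and $1$.
\end{lemma}
\begin{proof}
  The zero ring is the empty product, so assume $R \ne 0$.  Suppose $1
  = e_0 + \cdots + e_{n-1}$, where the $e_i$ are non-zero, pairwise
  orthogonal idempotents.  Put $e_S = \sum_{i \in S} e_i$.  Then $e_i
  e_S \ne 0 \iff i \in S$, so NIP bounds $n$.  Take a decomposition
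  with $n$ maximal.  Then $R \cong \prod_i e_iR$, and each factor is
  definable in $R$.  An idempotent $e \in e_iR$ other than $0$ and
  $e_i$ would give the refinement $e_i = e + (e_i - e)$, contradicting
  maximality.
\end{proof}

\subsection{Exchange rings}
\begin{definition}
  An idempotent $e$ of a ring $R$ \emph{splits} an element $t \in R$
  if
  \[
    e \equiv 0 \pmod{t} \qquad \text{and} \qquad
    e \equiv 1 \pmod{1-t}.
  \]
  If every element is split by some idempotent, $R$ is an
  \emph{exchange ring}.
\end{definition}
This is one of the usual definitions of exchange rings
\cite{Nicholson}.  The property clearly passes to quotients and finite
products.

\begin{lemma} \label{local}
  A non-zero exchange ring whose only idempotents are $0$ and $1$ is
  local.
\end{lemma}
\begin{proof}
  If $1$ splits $t$, then $t$ is a unit.  If $0$ splits $t$, then
  $1-t$ is a unit.  But two distinct maximal ideals would contain $t$
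  and $1-t$ respectively, for some $t$.
\end{proof}

A local ring $R$ with residue field $k = R/\mm$ is \emph{Henselian}
if, for every monic $f \in R[X]$, every simple root in $k$ of the
reduction $\bar f$ lifts to a root of $f$ in $R$.  The next lemma is
the classical passage from idempotents to roots; compare
\cite[Tag~04GG]{stacks}.

\begin{lemma} \label{roots}
  Let $R$ be a local ring.  If $R[X]/(f)$ is an exchange ring for
  every monic $f$, then $R$ is Henselian.
\end{lemma}
\begin{proof}
  Let $f$ be monic, with $\bar f = (X - \alpha)h$ in $k[X]$ and
  $h(\alpha) \ne 0$.  Put $A = R[X]/(f)$.  Then
  \[
    A/\mm A \cong k \times k[X]/(h),
  \]
  where $X$ maps to $\alpha$ in the first factor.  Lift $(1,0)$ to $t
  \in A$, and let $e$ be an idempotent splitting $t$.  Its reduction
  $\bar e$ is a multiple of $(1,0)$, and $1 - \bar e$ is a multiple of
  $(0,1)$.  Hence $\bar e = (1,0)$.

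  The $R$-module $eA$ is a direct summand of the finite free module
  $A$, so it is free, as $R$ is local.  Its reduction modulo $\mm$ is
  $k \times 0$, so its rank is $1$.  Therefore $X$ acts on $eA$ as a
  scalar $a \in R$, and $a$ reduces to $\alpha$.  Since $f(X)$ acts as
  zero, $f(a) = 0$.
\end{proof}

\section{$\Ff_p$-algebras} \label{charp}
In an $\Ff_p$-algebra $R$, the map $\wp(z) = z^p - z$ is additive.
Let $\sigma$ be the ring endomorphism of $R[X]$ given by
$\sigma(\sum_i c_iX^i) = \sum_i c_i^pX^i$.  It fixes polynomials with
coefficients in $\Ff_p$, and $\sigma(r) - r$ is obtained by applying
$\wp$ to each coefficient of $r$.

\subsection{Witnessing the independence property}
\begin{lemma} \label{division}
  Let $R$ be an $\Ff_p$-algebra, $t \in R$, and $n \ge 1$.  There are
  $a_i, b_S, c_{i,S} \in R$, for $i \in [n]$ and $S \subseteq [n]$,
  such that $a_ib_S = \wp(c_{i,S})$ and
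  \[
    c_{i,S} \equiv 0 \pmod{t}, \qquad
    c_{i,S} \equiv
    \begin{cases}
      0 & \text{if } i \in S \\
      1 & \text{if } i \notin S
    \end{cases}
    \pmod{1-t}.
  \]
\end{lemma}
\begin{proof}
  Define $F$, $G$, and the $a_i$ by
  \[
    F = \prod_{j=0}^{n-1} \bigl(X - t^{p^j}\bigr), \qquad
    G = \prod_{j=1}^{n-1} \bigl(X - t^{p^j}\bigr)
      = \sum_{i \in [n]} a_iX^i.
  \]
  Then $G$ divides both $F$ and $\sigma(F) = \prod_{j=1}^{n} (X -
  t^{p^j})$.

  Given $S$, use the Chinese remainder theorem in $\Ff_p[X]$ to choose
  $g \in \Ff_p[X]$ with
  \[
    g \equiv 0 \pmod{X^n}, \qquad
    g \equiv \sum_{i \in [n] \setminus S} X^i \pmod{(X-1)^n}.
  \]
  Divide $g$ by the monic polynomial $F$ in $R[X]$, and let the
  $c_{i,S}$ be the coefficients of the remainder:
  \[
    g = QF + r, \qquad r = \sum_{i \in [n]} c_{i,S}X^i.
  \]
  The polynomial $F$ reduces to $X^n$ modulo $t$, and to $(X-1)^n$
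  modulo $1-t$.  By uniqueness of remainders, $r$ reduces to $0$
  modulo $t$, and to $\sum_{i \in [n] \setminus S} X^i$ modulo $1-t$.
  These are the required congruences.

  Since $\sigma(g) = g$, we have
  \[
    \sigma(r) - r = QF - \sigma(Q)\sigma(F).
  \]
  The left side has degree at most $n-1$.  The right side is divisible
  by $G$, which is monic of degree $n-1$.  So $\sigma(r) - r = b_SG$
  for some $b_S \in R$.  Comparing coefficients of $X^i$ gives
  $\wp(c_{i,S}) = a_ib_S$.
\end{proof}

\begin{remark}
  For example, if $p = n = 2$ and $S = \{1\}$, we can take $g = X^2$.
  Then $r = (t+t^2)X + t^3$ and $\sigma(r) - r = (t+t^4)(X+t^2)$.  In
  general, the lemma produces a matrix $(c_{i,S})$ whose entrywise
  image under $\wp$ has rank at most one.  This condition on matrices
  is familiar from the theory of toy shtukas \cite{Ding}, which
  suggested using consecutive Frobenius powers.
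\end{remark}

\begin{proposition} \label{ip}
  Let $R$ be an $\Ff_p$-algebra, and suppose no idempotent splits $t
  \in R$.  Let $I = tR \cap (1-t)R = t(1-t)R$.  Then the relation $xy
  \in \wp(I)$ has IP.
\end{proposition}
\begin{proof}
  Fix $n$ and take the elements given by Lemma~\ref{division}.  If $i
  \in S$, then $c_{i,S} \in I$, so $a_ib_S \in \wp(I)$.

  Suppose that $i \notin S$, and yet $a_ib_S = \wp(z)$ with $z \in I$.
  Then $d = c_{i,S} - z$ satisfies
  \[
    d^p = d, \qquad d \equiv 0 \pmod{t}, \qquad
    d \equiv 1 \pmod{1-t}.
  \]
  The element $e = d^{p-1}$ satisfies the same two congruences, and
  $e^2 = d^pd^{p-2} = e$.  Thus $e$ splits $t$, a contradiction.
\end{proof}

The relation in Proposition~\ref{ip} is definable, so we conclude:
\begin{corollary} \label{exchange}
  Every NIP $\Ff_p$-algebra is an exchange ring.
\end{corollary}

\subsection{Henselianity} \label{hens}
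\begin{theorem}[{Johnson \cite[Theorems~3.21, 3.22]{fp}}] \label{main}
  Every NIP $\Ff_p$-algebra is a finite product of Henselian local
  rings.  In particular, a NIP domain of characteristic $p$ is local
  and Henselian.
\end{theorem}
\begin{proof}
  By Lemma~\ref{finite}, it is enough to treat a non-zero NIP
  $\Ff_p$-algebra $R$ whose only idempotents are $0$ and $1$.  This
  case includes the domains.  By Corollary~\ref{exchange} and
  Lemma~\ref{local}, $R$ is local.  If $f \in R[X]$ is monic, then
  $R[X]/(f)$ is interpretable in $R$, on the set $R^{\deg f}$.  So it
  is a NIP $\Ff_p$-algebra, and an exchange ring by
  Corollary~\ref{exchange}.  By Lemma~\ref{roots}, $R$ is Henselian.
\end{proof}

\begin{remark}
  The extension to all NIP rings of positive characteristic
  \cite[Theorem~3.5]{noetherian} has the same proof, once we know that
  they are exchange rings.  To see this, we may assume by the Chinese
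  remainder theorem that $p^mR = 0$.  Given $t \in R$,
  Corollary~\ref{exchange} for $R/pR$ yields $d \in t + t(1-t)R$ with
  $d^2 \equiv d \pmod p$.  Raising to the $p$th power $m-1$ times
  turns this into a congruence modulo $p^m$.  So $d^{p^{m-1}}$ is an
  idempotent, and it splits $t$.
\end{remark}

\subsection{Comparing the primes}
Proposition~\ref{ip} has no NIP hypothesis, so we can apply it to a
localization without knowing that the localization is NIP.

\begin{theorem}[{Johnson \cite[Theorem~3.15]{fp}}] \label{chain}
  In a NIP domain $R$ of characteristic $p$, any two prime ideals
  $\pp$ and $\qq$ are comparable.
\end{theorem}
\begin{proof}
  If not, choose $u \in \pp \setminus \qq$ and $v \in \qq \setminus
  \pp$.  Then $s = u+v$ lies in neither prime.  Inside $K = \Frac(R)$,
  let $A = R[1/s]$ and $t = u/s$.  The elements $t$ and $1-t = v/s$
  lie in the proper ideals $\pp A$ and $\qq A$, respectively.  So
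  neither $0$ nor $1$ splits $t$ in $A$, and the domain $A$ has no
  other idempotents.

  Let $I = t(1-t)A = uvA$, and fix $n$.  Proposition~\ref{ip} gives
  $a_i, b_S \in A$ with $a_ib_S \in \wp(I) \iff i \in S$.  Now $I$ is
  the increasing union of the sets $uvs^{-m}R$, and there are only
  finitely many pairs $(i,S)$.  So if $m$ is large and $w_n =
  uvs^{-m}$, then
  \[
    a_ib_S \in \wp(w_nR) \iff i \in S.
  \]
  As $n$ was arbitrary, the relation $xy \in \wp(wR)$ between $x \in
  K$ and $(y,w) \in K^2$ has IP.  But the field $K$ with a predicate
  for $R$ is interpretable in $R$, a contradiction.
\end{proof}

\subsection{The Kaplan-Scanlon-Wagner theorem for local rings}
Replacing division by interpolation gives the remaining result.  It is
due to \cite{KSW} for fields and to \cite[Theorem~3.4]{fp} for
domains.

\begin{theorem} \label{ksw}
  If $R$ is a NIP local $\Ff_p$-algebra with infinite residue field,
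  then $\wp(R) = R$.
\end{theorem}
\begin{proof}
  Suppose $\beta \in R \setminus \wp(R)$, and fix $n \ge 2$.  Choose
  $t \in R$ such that the elements $t_j = t^{p^j}$, for $j \in [n]$,
  have distinct residues.  This excludes only finitely many residues
  for $t$.  Differences of distinct $t_j$ are then units, so Lagrange
  interpolation at these points works over $R$, with the usual
  uniqueness.  As before, let $G = \prod_{j=1}^{n-1} (X - t_j) =
  \sum_{i \in [n]} a_iX^i$.

  Given $S \subseteq [n]$, put $h = \beta \sum_{i \in [n] \setminus S}
  X^i$.  Let $r = \sum_{i \in [n]} c_iX^i$ be the polynomial whose
  values at the $t_j$ are given recursively by
  \[
    r(t_0) = 0, \qquad
    r(t_j) = r(t_{j-1})^p + h(t_j) \quad (1 \le j < n).
  \]
  Since $\sigma(r)(t_j) = r(t_{j-1})^p$, the polynomial $\sigma(r) - r
  + h$ vanishes at $t_1,\ldots,t_{n-1}$.  Its degree is at most $n-1$,
  so it equals $b_SG$, where $b_S$ is its coefficient of $X^{n-1}$.
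  Thus $a_ib_S = \wp(c_i)$ for $i \in S$, while $a_ib_S = \wp(c_i) +
  \beta \notin \wp(R)$ for $i \notin S$.  So the relation $xy \in
  \wp(R)$ has IP, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Boissonneau}
Blaise Boissonneau.
Artin-Schreier extensions and combinatorial complexity in henselian
valued fields.
\emph{J. Symb. Log.}, 2024.  arXiv:2108.12678.

\bibitem{CH}
Artem Chernikov and Nadja Hempel.
On $n$-dependent groups and fields II.  With an appendix by Martin
Bays.
\emph{Forum Math. Sigma}, 9, 2021.  arXiv:1912.02385.

\bibitem{Ding}
Zhiyuan Ding.
A toy model of shtukas.
arXiv:1802.04482, 2018.

\bibitem{dp1a}
Will Johnson.
Dp-finite fields I(A): The infinitesimals.
\emph{Ann. Pure Appl. Logic}, 172(6):102947, 2021.

\bibitem{fp}
Will Johnson.
Henselianity in NIP $\Ff_p$-algebras.
\emph{Model Theory}, 1(1):115--128, 2022.  arXiv:2111.02095.

\bibitem{noetherian}
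Will Johnson.
Dp-finite and Noetherian NIP integral domains.
arXiv:2302.03315, 2023.

\bibitem{KSW}
Itay Kaplan, Thomas Scanlon, and Frank~O. Wagner.
Artin-Schreier extensions in NIP and simple fields.
\emph{Israel J. Math.}, 185:141--153, 2011.

\bibitem{Nicholson}
W.~K. Nicholson.
Lifting idempotents and exchange rings.
\emph{Trans. Amer. Math. Soc.}, 229:269--278, 1977.

\bibitem{Simon}
Pierre Simon.
\emph{A Guide to NIP Theories}.
Lecture Notes in Logic 44.  Cambridge University Press, 2015.

\bibitem{Soto}
Paulo Andr\'es Soto Moreno.
On some NIP fragments of fields.
arXiv:2602.03261, 2026.

\bibitem{stacks}
The Stacks Project Authors.
\emph{The Stacks Project}.
\url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
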